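\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[theorem]
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Op}{\mathcal{O}_{\mathfrak p}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Integral Hypergeometric Transformations]{Integral Hypergeometric Transformations\\ Are Algebraic or of Modular Origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

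\subjclass[2020]{Primary 33C05; Secondary 11F03, 11G18, 34M15.}

\begin{abstract}
A transformation between two non-Liouvillian Gauss hypergeometric equations is shown to be algebraic as soon as its series expansion satisfies Eisenstein's integrality condition. The only exceptions come from the substitutions $q\mapsto cq^r$ at the cusp of the modular curve. It suffices that the first $\omega(p)$ coefficients be $p$-integral, where $\omega(p)/p\to\infty$. This proves the Lam--Litt conjecture for the third-order nonlinear equation of Kummer that governs these transformations, at all algebraic initial conditions. The theorem holds for all non-Liouvillian second-order equations that either come from geometry or are not globally nilpotent. On modular and Shimura curves, the three coefficients of degrees $p$, $p+1$, $p+2$ already decide whether a transformation is a branch of a modular equation.
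\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's cubic identity
\begin{equation}
\label{eq:Rama}
{}_2F_1\left(\tfrac13,\tfrac23;\,1;\,1-\Bigl(\frac{1-x}{1+2x}\Bigr)^3\right)
=(1+2x)\;{}_2F_1\left(\tfrac13,\tfrac23;\,1;\,x^3\right)
\end{equation}
belongs to a continuous family. Write two second-order equations in the normal form $u''+\frac12R_iu=0$. A change of variable $y=y(x)$ carries the second to the first, up to a multiplier, exactly when
\begin{equation}
\label{eq:Kummer}
\{y,x\}+R_2(y)\,y'^2=R_1(x),
\end{equation}
where $\{y,x\}=y'''/y'-\frac32(y''/y')^2$. This third-order equation is due to Jacobi for the complete elliptic integral and to Kummer~\cite{Kummer} in general. Its solutions depend on three constants, and the rare algebraic ones are the hypergeometric transformations of Kummer, Goursat and Ramanujan. Maier~\cite{Maier} traced (\ref{eq:Rama}) and five companions to the coverings of $X_0(N)$ by $X_0(N^2)$. For a Fuchsian group of genus zero, the algebraic solutions are described by the commensurator~\cite{CFN}.

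One would like to recognize an algebraic solution from its power series. By Eisenstein's theorem, only finitely many primes occur in its denominators. Lam and Litt \cite[Conj.~1.1.1]{LL} conjecture the converse for any algebraic differential equation at a nonsingular point, even if only the first $\omega(p)$ coefficients are assumed $p$-integral, with $\omega(p)/p\to\infty$. Their conjecture contains Grothendieck's $p$-curvature conjecture. They prove it in several linear cases, and for isomonodromy equations at initial conditions of Picard--Fuchs type. At singular points the converse can fail. For (\ref{eq:Kummer}), the modular substitution $q\mapsto2q$ is integral and transcendental; such solutions are studied in~\cite{AM,Maillard}.

We prove that these are the only failures. For non-Liouvillian hypergeometric equations with any algebraic parameters, and at any algebraic points, singular or not, \emph{a solution of\/ {\rm(\ref{eq:Kummer})} that is integral in the weak sense of Lam and Litt is algebraic, or else is $q\mapsto cq^r$ up to algebraic changes of variable.} Nothing is assumed about the initial conditions beyond their being algebraic numbers. The same holds for a much larger class of second-order equations, which conjecturally contains all non-Liouvillian ones.

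The proof has two parts. The first extracts, from the denominators of the solutions of a linear equation, the equation of its Frobenius antecedent. An integral transformation must respect both, and is then overdetermined unless the equation comes from an arithmetic Fuchsian group. Antecedents go back to Dwork, and were used in this spirit for hypergeometric mirror maps in~\cite{MS,Roques}. The second part treats arithmetic groups. It uses Faltings's isogeny theorem~\cite{Faltings}, a bounded-trace argument of the kind used by Serre and Ogus~\cite{Ogus} to find ordinary primes, and the transcendence method of the Chudnovskys and Bost~\cite{Bost,CC}.

In the arithmetic case, the integrality of the three coefficients $y_p,y_{p+1},y_{p+2}$ for almost all~$p$ already forces $y$ to satisfy a modular equation. The following example, built from ${}_2F_1(\frac12,\frac12;1;\frac{1+x}2)$, shows that the third coefficient is needed.

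\begin{proposition}
\label{prop:example}
Let $u_0=u_1=1$ and $(n+1)(n+2)\,u_{n+2}=(n+\frac12)^2u_n$. Put $\tau=\sum u_{2n+1}x^{2n+1}/\sum u_{2n}x^{2n}$, and define
\[
y=\sum y_nx^n=2x-\tfrac32x^3+\tfrac12x^5+\cdots
\]
by $\tau(y)=2\tau(x)$. Then $y$ solves\/ {\rm(\ref{eq:Kummer})} with $R_1=R_2=\{\tau,x\}$. For every prime $p\ge5$ the coefficients $y_1,\dots,y_{p+1}$ are $p$-integral, but $y$ is transcendental.
\end{proposition}

\begin{proof}
The first statement is the chain rule for the Schwarzian. The recurrence first divides by~$p$ in computing $u_p$ and~$u_{p+1}$, and it multiplies by~$p^2$ when $n=(p-1)/2$. So the first non-integral coefficient $\tau_n$ of~$\tau$ has valuation~$-1$, with $n=p$ if $p\equiv1\pmod4$ and $n=p+2$ otherwise. The odd series~$y$ is integral below degree~$n$, and $y_n-(2-2^n)\tau_n$ is integral. Now $2-2^p\equiv0$ and $2-2^{p+2}\equiv-6\pmod p$. This gives the integrality, and shows that infinitely many primes occur in the denominators of~$y$.
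\end{proof}

Section~\ref{sec:series} fixes terminology, and Section~\ref{sec:abelian} recalls the abelian schemes attached to a second-order equation. The two parts of the proof occupy Sections~\ref{sec:liftings} and~\ref{sec:shimura}. They are assembled into Theorems \ref{thm:A}--\ref{thm:main} in Section~\ref{sec:key}, which are specialized to ${}_2F_1$ and ${}_nF_{n-1}$ in Section~\ref{sec:hyper}. Section~\ref{sec:extensions} says what is left open. The transcendence argument is given in an appendix.

\section{Series and Liftings}
\label{sec:series}

Throughout, $\Qb\subset\mathbb C$. A \emph{series} is a formal Puiseux series in~$x$ with coefficients in a number field. It is \emph{algebraic} if it is algebraic over $\Qb(x)$, and is a \emph{substitution} if it is nonzero and of positive order. The letter~$K$ denotes a Galois number field over which all data are defined, enlarged when necessary. If $\p$ is a prime of~$K$, then $p$ is its residue characteristic, $\Op$ is the completed local ring, and $\rho\in\Gal(K/\Q)$ is its Frobenius element. Finitely many primes are discarded without comment. By Chebotarev's theorem, each element of $\Gal(K/\Q)$ occurs as~$\rho$ infinitely often.

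\begin{definition}
A series is \emph{almost integral} if for each~$m$, and for all but finitely many~$\p$, its coefficients of degree at most~$mp$ are $\p$-integral.
\end{definition}

This is the $\omega(p)$-integrality of~\cite{LL}. By Eisenstein's theorem it holds for algebraic series. It is preserved by the field operations, differentiation, extraction of roots, composition and reversion. Indeed, apart from finitely many fixed denominators, a coefficient of degree~$n$ of the result is an integral polynomial in coefficients of degree $O(n)$ of the operands.

For a series $R$, let $\EE(R)$ be the equation $u''+\frac12Ru=0$. The ratios of its independent solutions are the solutions of $\{\tau,x\}=R$, and any two differ by a M\"obius map. The \emph{lifting} of~$R$ along a substitution~$y$ is
\[
y^*R:=\{y,x\}+R(y)\,y'^2 .
\]
The solutions of $\EE(y^*R)$ are $y'^{-1/2}u(y)$, and (\ref{eq:Kummer}) reads $y^*R_2=R_1$. Any second-order equation on a curve over~$\Qb$, normalized and expanded at any algebraic point, gives an algebraic~$R$. Conversely, an algebraic Laurent series is the expansion of a rational function on a curve, at a point where $x$ is a local parameter.

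\begin{definition}
Let $R$ be algebraic. It is called
\begin{enumerate}
\item \emph{Liouvillian} if the differential Galois group of $\EE(R)$ is not $SL_2$, i.e., if the solutions are Liouvillian functions;
\item \emph{nilpotent} if the $p$-curvature of $\EE(R)$ is nilpotent for almost all~$\p$;
\item \emph{geometric} if on some finite cover, the symmetric square of $\EE(R)$ is a subquotient of the Gauss--Manin connection of a smooth projective family;
\item \emph{admissible} if it is not Liouvillian, and is either geometric or not nilpotent;
\item \emph{arithmetic} if it is an algebraic lifting of $\{\tau,x\}$, where $\tau$ is the coordinate on the upper half-plane~$\mathfrak H$, and $x$ is a local parameter at an algebraic point or cusp of the quotient of~$\mathfrak H$ by an arithmetic Fuchsian group.
\end{enumerate}
\end{definition}

In (5), one may pass to a cover and take the group to be torsion-free and contained in the norm one group of a quaternion algebra.

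\begin{lemma}
\label{lem:two}
Let $R$ and $Q\neq0$ be algebraic, with $R$ not Liouvillian. If $y$ is a substitution for which $y^*R$ and $Q(y)y'^2$ are algebraic, then $y$ is algebraic.
\end{lemma}

\begin{proof}
Put $z=\int\!\sqrt Q\,dx$. The algebraic function $I=(R-\{z,x\})/Q$ equals $\{\tau,z\}$, so it is nonconstant, $R$ being non-Liouvillian. The derivative of $z_1=z(y)$ is algebraic by hypothesis. Hence $I(y)=(y^*R-\{z_1,x\})/z_1'^2$ is algebraic, and so is~$y$.
\end{proof}

\begin{lemma}
\label{lem:reduce}
{\rm(i)} Let $D$ be an effective divisor on a smooth projective curve over~$K$, and $x$ a local parameter at a $K$-point. For almost all~$\p$ and all~$n$, a function in the Riemann--Roch space $L(nD)$ whose expansion is $\p$-integral through degree $n\deg D$ has a reduction modulo~$\p$. If the expansion vanishes modulo~$\p$ through that degree, the reduction is zero.

{\rm(ii)} Suppose that finitely many Laurent series over~$K$ are, for each~$m$, linearly dependent modulo $(\p,x^m)$ for infinitely many~$\p$. Then they are linearly dependent over~$K$.
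\end{lemma}

\begin{proof}
(i) A constant multiple of a nonzero function has a nonzero reduction, which vanishes to order at most $n\deg D$. (ii) Otherwise some maximal minor of the matrix of coefficients is nonzero, and it is a unit at almost all~$\p$.
\end{proof}

\section{Abelian Schemes and Frobenius}
\label{sec:abelian}

This section recalls known material. Let $R$ be geometric and not Liouvillian. After an algebraic lifting, $R$ is a rational function on a curve~$X$. On a Zariski open subset~$X^\circ$, the monodromy of $\EE(R)$ is, up to sign, a group~$\Gamma$ of norm one units in an order of a quaternion algebra~$B$. The centre $F\subset\mathbb R$ of~$B$ is totally real, and is generated by the numbers $(\tr\gamma)^2$, $\gamma\in\Gamma$. At each real place where $B$ splits, the conjugate local system underlies a variation of Hodge structure of weight one with nonconstant period map. There is at least one such place, since $\Gamma$ is infinite. These facts follow from Deligne's semisimplicity theorem~\cite{Deligne}; see~\cite{CS}.

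Let $E\subset B$ be any totally imaginary quadratic extension of~$F$, and let $\sigma\colon E\to\mathbb C$ extend the inclusion of~$F$. Call an embedding $s\colon E\to\mathbb C$ \emph{split} if $B$ splits at~$s|_F$. Let $W$ be the space~$B$, with $\Gamma$ acting on the left and $E$ on the right, so that $\End_EW=B\otimes_FE$. Shimura's construction, as used in~\cite{CS}, makes $W$ a variation of weight one. At a split real place the complex structure is a left multiplication, given by the period map. At any other real place it is a right multiplication, given by an arbitrary choice of one of the two embeddings of~$E$. A polarization is $\tr_{B/\Q}(v\,e\,\bar w)$, for an imaginary $e\in E$ with suitable signs. Its adjoint involution on $B\otimes_FE$ is
\begin{equation}
\label{eq:adjoint}
b\otimes z\longmapsto\bar b\otimes\bar z .
\end{equation}
So $W$ is the first cohomology of an abelian scheme over~$X^\circ$, on which $E$ acts up to isogeny. This scheme is rigid, because the eigenspaces of~$E$ are irreducible local systems, and hence is defined over~$\Qb$. If $\Gamma$ is a torsion-free arithmetic Fuchsian group, one may take $X^\circ=\Gamma\backslash\mathfrak H$. The split embeddings are then $\sigma$ and~$\bar\sigma$.

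The de Rham cohomology is a sum $\bigoplus_s\HH_s$ of connections of rank~$2$. The Hodge subbundle $\Fil_s\subset\HH_s$ has rank~$1$ if $s$ is split. For a conjugate pair of nonsplit embeddings the ranks are $0$ and~$2$.

Fix a point of $X^\circ(K)$, a local parameter~$x$, and a local basis $e_1,e_2$ of each~$\HH_s$, with $e_1\in\Fil_s$ if $s$ is split. Let
\[
Y_s=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in GL_2(K[[x]]),\qquad Y_s(0)=I,
\]
have horizontal columns. It is $\p$-integral modulo~$x^p$. For split~$s$, the ratio $\tau_s:=c/d=\kappa_sx+\cdots$ is the period map, up to a M\"obius map, and $R_s:=\{\tau_s,x\}$ is a rational function on~$X$. The connections $\EE(R)$ and~$\HH_\sigma$ have regular singularities and the same projective monodromy. Hence there is an algebraic row vector~$\ell$ such that the entries of $\ell Y_\sigma$ are a basis of solutions of~$\EE(R)$.

Let $\varphi$ act on $\Op[[x]]$ by Frobenius on~$\Op$ and by $x\mapsto x^p$. Crystalline cohomology~\cite{BBM} gives horizontal $\varphi$-semilinear maps $\Phi\colon\HH_s\to\HH_{\rho s}$ over this ring. They are divisible by~$p$ on $\Fil_s$, and $\det\Phi$ is $p^{\operatorname{rank}\Fil_s}$ times a unit. So the matrix of~$\Phi$ is $U\operatorname{diag}(p,1)$ if $s$ is split, and is $U$ or~$pU$ otherwise, with $U\in GL_2(\Op[[x]])$. Take $s=\rho^{-1}\sigma$. Horizontality means $Y_\sigma\Phi(0)=\Phi\,Y_s^\varphi$, that is,
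\begin{equation}
\label{eq:frob}
Y_\sigma\,U(0)=U\begin{pmatrix}a^\varphi&p\,b^\varphi\\p^{-1}c^\varphi&d^\varphi\end{pmatrix}
\quad\text{if $s$ is split},
\end{equation}
and $Y_\sigma U(0)=UY_s^\varphi$ if it is not. Here $a,b,c,d$ are the entries of~$Y_s$. Modulo $x^{p^2}$, the series $a^\varphi,\dots,d^\varphi$ are integral, and are congruent modulo~$\p$ to the $p$th powers of $a,\dots,d$, truncated at~$x^p$.

Let $\Psi$ be the reduction modulo~$\p$ of the coefficient of~$x^p$ in~$pY_\sigma$. With $\mathsf e_{jk}$ denoting the matrix units, it follows that
\begin{equation}
\label{eq:Psi}
\Psi=\begin{cases}\kappa_s^p\;U(0)\,\mathsf e_{21}\,U(0)^{-1},& s=\rho^{-1}\sigma\text{ split},\\ 0,&\text{otherwise}.\end{cases}
\end{equation}
This is a case of Katz's formula for the $p$-curvature~\cite{Katz72}. If $\Psi\ne0$, its image is the image of $\Phi(0)$ modulo~$\p$.

\section{Liftings of Congruences}
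\label{sec:liftings}

The \emph{Cauchy kernel} of $\EE(R)$ is
\[
C(x,t)=\sum_nC_n(x)\,t^n:=\frac{w(x+t)\,u(x)-w(x)\,u(x+t)}{w'u-wu'},
\]
where $w,u$ are any independent solutions. The coefficient $C_n$ is a polynomial over~$\Q$ in the derivatives of~$R$. It has weight $n-1$ if $R^{(j)}$ is given weight $j+2$. So if $R$ is rational on~$X$, then $C_n\in L(nD)$ for a fixed divisor~$D$. With $\tau=w/u$,
\begin{equation}
\label{eq:C2}
C^2=\frac{[\tau(x+t)-\tau(x)]^2}{\tau'(x)\,\tau'(x+t)}=t^2-\tfrac16R\,t^4+\cdots,
\end{equation}
and the kernel of $y^*R$ is
\begin{equation}
\label{eq:Clift}
C\bigl(y(x),\,y(x+t)-y(x)\bigr)\big/\sqrt{y'(x)\,y'(x+t)} .
\end{equation}
The next lemma shows that $R_s$ can be read off from the denominators of~$C$. In this section, implied constants are independent of~$\p$ and~$m$.

\begin{lemma}
\label{lem:kernel}
Let $R$ be as in Section~\ref{sec:abelian}, and let $s$ be split. For almost all~$\p$ with $\rho^{-1}\sigma=s$, the functions $pC_n$, $n\le4p$, have reductions modulo~$\p$. The first nonzero one is that of $H:=pC_p$, and on the reduced curve
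\begin{equation}
\label{eq:kernel}
(pC)^2\equiv H(x)\,H(x+t)\,\bigl(t^2-\tfrac16R_s\,t^4\bigr)^p\pmod{t^{4p+1}}.
\end{equation}
\end{lemma}

\begin{proof}
Translate $x$ so that it is a local parameter at a general point of~$X^\circ$, where $R$ and~$\ell$ are regular and $\kappa_s\neq0$. Put $(w,u)=\ell Y_\sigma U(0)$ and $(\ell_1,\ell_2)=\ell U$. The Wronskian matrix of $w,u$ at $x=0$ is invertible over~$\Op$.

Neglect terms of total degree at least $p^2-O(p)$ in $x,t$. By (\ref{eq:frob}), $pw$ and~$u$ are then integral, with $pw\equiv\ell_2c^p$ and $u\equiv\ell_2d^p$ modulo~$\p$. Hence, for a unit~$\eta$ of~$\Op$,
\[
pC\equiv\eta\,u(x)\,u(x+t)\,[\tau_s(x+t)-\tau_s(x)]^p,\qquad H\equiv\eta\,u^2\,(\tau_s')^p .
\]
Here $H\not\equiv0$, since $u(0)$ and~$u'(0)$ do not both vanish modulo~$\p$. Squaring, and applying (\ref{eq:C2}) to~$\tau_s$, gives (\ref{eq:kernel}) to order $p^2-O(p)$ in~$x$. All the coefficients of $t^n$, $n\le4p$, that occur are rational functions with poles of order $O(p)$ on a fixed finite set. Lemma~\ref{lem:reduce}(i) completes the proof.
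\end{proof}

In the next two propositions $y$ is an almost integral substitution, and both $R$ and $R_1:=y^*R$ are algebraic. After algebraic changes of the two variables, we may assume that $y$ is a power series, and that $R,R_1$ are rational functions on curves $X,X_1$. Fix a large integer~$m$, and let $\tilde y$ be the truncation of~$y$ in degree~$mp$. For almost all~$\p$ it is $\p$-integral, and the leading coefficients of $\tilde y$ and~$\tilde y'$ are units. A differential polynomial of weight $O(p)$ takes the same value on $\tilde y^*R$ as on~$R_1$, modulo $x^{mp-O(p)}$.

\begin{proposition}
\label{prop:geometric}
If $R$ is geometric and not Liouvillian, then $y^*R_s$ is algebraic for every split~$s$.
\end{proposition}

\begin{proof}
Take $\p$ with $\rho^{-1}\sigma=s$, and let $\tilde C$ be the kernel of~$\tilde y^*R$. Apply (\ref{eq:Clift}) to both $R$ and~$R_s$. It shows that $p\tilde C$ is integral modulo $t^{4p+1}$ and satisfies (\ref{eq:kernel}), with $R_s$ replaced by $\tilde y^*R_s$ and $H$ by
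\[
\tilde H:=p\tilde C_p\equiv H(\tilde y)\,\tilde y'^{\,p-1}\pmod\p .
\]
The reduction of~$\tilde H$ is nonzero, of order $O(p)$ in~$x$. Comparing coefficients of~$t^{4p}$,
\begin{equation}
\label{eq:J}
\tilde H^2\,(\tilde y^*R_s)^p\equiv\tilde V:=6\Bigl(\tilde H\,\frac{\tilde H^{(2p)}}{(2p)!}-p^2\!\!\sum_{j+k=4p}\!\!\tilde C_j\tilde C_k\Bigr)\pmod\p .
\end{equation}

Form $H_1,V_1$ from~$R_1$ as $\tilde H,\tilde V$ are formed from~$\tilde y^*R$. They are rational functions on~$X_1$, with poles of order $O(p)$ on a fixed finite set, and they agree with $\tilde H,\tilde V$ modulo $x^{mp-O(p)}$. If $m$ is large, they have reductions by Lemma~\ref{lem:reduce}(i), and that of~$H_1$ is nonzero. The function $f=V_1/H_1^2$ on the reduced curve has degree $O(p)$. By (\ref{eq:J}), it is a $p$th power modulo $x^{mp-O(p)}$. So $df/dx$, which also has degree $O(p)$, vanishes to order $mp-O(p)$, and must be zero. Hence $f=f_0^p$, where $f_0$ has bounded degree and
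\[
y^*R_s\equiv f_0\pmod{(\p,\,x^{m-O(1)})}.
\]
A function of bounded degree is a quotient of two elements of a fixed Riemann--Roch space. Let $\{h_j\}$ be a basis of this space over~$K$. By Lemma~\ref{lem:reduce}(ii), the series $h_j$ and $h_j\,y^*R_s$ are linearly dependent over~$K$. So $y^*R_s$ is rational on~$X_1$.
\end{proof}

\begin{proposition}
\label{prop:nonnil}
If $R$ is neither nilpotent nor Liouvillian, then $y$ is algebraic.
\end{proposition}

\begin{proof}
The $p$-curvature of $\EE(R)$, evaluated on $d/dx$, has trace zero. Its determinant is horizontal, and hence is the $p$th power of a function~$Q_\p$ on the reduced curve. The determinant is a differential polynomial of weight~$2p$ in~$R$, so $Q_\p$ lies in the reduction of a fixed space $L(D)$. By hypothesis $Q_\p\ne0$ infinitely often. Define $Q_{1,\p}$ and $L(D_1)$ likewise from~$R_1$.

The $p$-curvature commutes with pullback, and is unaffected by the multiplier $\tilde y'^{-1/2}$. So lifting along~$\tilde y$ replaces $Q_\p$ by $Q_\p(\tilde y)\tilde y'^2$, and
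\[
Q_{1,\p}\equiv Q_\p(y)\,y'^2\pmod{(\p,\,x^{m-O(1)})}.
\]
By Lemma~\ref{lem:reduce}(ii), there is a nonzero $Q\in L(D)$ with $Q(y)y'^2\in L(D_1)$. Now apply Lemma~\ref{lem:two}.
\end{proof}

\section{Transformations of Shimura Curves}
\label{sec:shimura}

For $i=1,2$, let $\Gamma_i$ be a torsion-free arithmetic Fuchsian group in the norm one group of a quaternion algebra $B_i$ over~$F_i$. Let $P_i$ be an algebraic point of $X_i=\Gamma_i\backslash\mathfrak H$, and let $R_i=\{\tau,x\}$ in a local parameter at~$P_i$. An invertible power series~$y$ with $y^*R_2=R_1$ is induced by a M\"obius map~$\mu$ in the variable~$\tau$. We call $y$ \emph{modular} if $\mu$ preserves~$\mathfrak H$ and $\mu\Gamma_1\mu^{-1}$ is commensurable with~$\Gamma_2$. It is then algebraic, being a branch of a modular equation.

Throughout this section it is assumed that
\begin{equation}
\label{eq:hyp}
\text{$y$ is $\p$-integral modulo $x^{p+3}$, for almost all $\p$.}
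\end{equation}
We shall show that $y$ is modular. Rescale the parameter at~$P_2$ so that $y'(0)=1$. The objects of Section~\ref{sec:abelian} at~$P_i$ will carry a subscript~$i$, and $A_i$ will denote the fibre of the abelian scheme. For split~$s$ one has $R_{i,s}=R_i$ and $\kappa_{i,s}\neq0$.

\subsection{An isogeny}

The series $\tau_{2,\sigma}(y)$ and $\tau_{1,\sigma}$ vanish at~$0$ and have the same Schwarzian. So there is an upper triangular $g\in GL_2(K)$ with
\begin{equation}
\label{eq:g}
\tau_{1,\sigma}=\frac{g_{11}\,\tau_{2,\sigma}(y)}{g_{12}\,\tau_{2,\sigma}(y)+g_{22}},\qquad
\frac{g_{22}}{g_{11}}=\frac{\kappa_{2,\sigma}}{\kappa_{1,\sigma}} .
\end{equation}

\begin{lemma}
\label{lem:Psi}
For almost all~$\p$ one has $\Psi_2=g\Psi_1g^{-1}$. Moreover, $F_1=F_2$.
\end{lemma}

\begin{proof}
An algebraic multiple of the second row of $Y_{i,\sigma}$ is a basis of solutions of~$\EE(R_i)$. Its Wronskian matrix is $T_iY_{i,\sigma}$, where $T_i\in GL_2(K[[x]])$ is algebraic. By (\ref{eq:g}), the matrix $G:=Y_{2,\sigma}(y)\,g\,Y_{1,\sigma}^{-1}$ is a constant multiple of
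\[
T_2(y)^{-1}\begin{pmatrix}y'^{1/2}&0\\ \frac12y''y'^{-3/2}&y'^{-1/2}\end{pmatrix}T_1 .
\]
So $G$ is $\p$-integral modulo~$x^{p+1}$, by (\ref{eq:hyp}). Also $G(0)=g$. The coefficient of~$x^p$ in $pY_{2,\sigma}(y)g=pGY_{1,\sigma}$ now gives $\Psi_2g=g\Psi_1$. By (\ref{eq:Psi}), $\Psi_i\neq0$ exactly when $\rho\in\Gal(K/F_i)$. Hence these two subgroups are equal.
\end{proof}

Write $F=F_1=F_2$. From now on we use the same field~$E$ for both curves, which is possible since some totally imaginary quadratic extension splits both algebras. We also make the same choices at the nonsplit places.

Let $\beta_i(\p)=\tr^2/\det$, where the trace and determinant are those of the Frobenius endomorphism of $A_i$ modulo~$\p$, taken over~$E$. They lie in~$E$. They may be computed on the $\lambda$-adic Tate module, for a prime $\lambda\nmid p$ of~$E$. Their images under~$s$ may also be computed from $\Phi(0)^f$ on~$\HH_{i,s}$, where $f$ is the order of~$\rho$. By Weil's theorem all conjugates of $\beta_i(\p)$ lie in $[0,4]$, so $\beta_i(\p)\in F$. It is integral away from~$p$.

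\begin{lemma}
\label{lem:beta}
Let $\rho\in\Gal(K/F)$. Then $s(\beta_i(\p))$ is $\p$-integral for every nonsplit~$s$. If the image of $\Phi(0)$ in $\HH_{i,\sigma}$ or in $\HH_{i,\bar\sigma}$ is the Hodge line modulo~$\p$, then $\beta_i(\p)$ is an algebraic integer.
\end{lemma}

\begin{proof}
The element~$\rho$ permutes the nonsplit embeddings. On each of the corresponding spaces $\Phi(0)^f$ is a power of~$p$ times an invertible matrix, which gives the first statement. Under the hypothesis of the second, $\Phi(0)^2$ vanishes modulo~$\p$ on one of the two split spaces. Its determinant there has valuation~$2$, so it is $p$ times an invertible matrix. The two eigenvalues of $\Phi(0)^f$ then have equal valuations, and $\beta_i(\p)$ itself is $\p$-integral.
\end{proof}

\begin{lemma}
\label{lem:isogeny}
There is an $E$-linear isogeny between $A_1$ and~$A_2$.
\end{lemma}

\begin{proof}
Enlarge $K$ so that the Zariski closure of $\Gal(\Qb/K)$, acting on the sum of the two $\lambda$-adic Tate modules, is connected. The Frobenius elements of the primes with $\rho=1$ are dense in it. At such a prime, $\Phi(0)=U(0)\operatorname{diag}(p,1)$ on~$\HH_{i,\sigma}$, and (\ref{eq:Psi}) gives
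\[
p\,\beta_i(\p)\equiv U(0)_{22}^2/\det U(0)\equiv(\Psi_i)_{21}/\kappa_{i,\sigma}\pmod\p .
\]
By Lemma~\ref{lem:Psi} and (\ref{eq:g}), the right side does not depend on~$i$. With Lemma~\ref{lem:beta}, this shows that $\beta_1(\p)-\beta_2(\p)$ is an algebraic integer. Its conjugates lie in $[-4,4]$, so it takes finitely many values. The two determinants have the same valuations and absolute values everywhere, so their ratio is a root of unity in~$E$.

By connectedness, the regular functions $\beta_1-\beta_2$ and $\det_1/\det_2$ are constant, equal to $0$ and~$1$. So $\tr_1^2=\tr_2^2$, and by connectedness again, $\tr_1=\tr_2$. By Faltings~\cite{Faltings}, the Tate modules are semisimple, and the Galois homomorphisms between them are spanned by homomorphisms of abelian varieties. Hence they are isomorphic, and a general $E$-linear homomorphism is an isogeny.
\end{proof}

The Hodge structure of~$A_i$ at the split real place is left multiplication by an element of $B_i\otimes_F\mathbb R$ of square~$-1$. Let $k_i$ be its centralizer in~$B_i$. The other places impose no condition on $E$-linear endomorphisms, so the algebra of $E$-linear endomorphisms of~$A_i$ is $k_i\otimes_FE$. Either $k_i=F$, or $k_i$ is a totally imaginary quadratic extension and $P_i$ is a CM point. Lemma~\ref{lem:isogeny} implies $k_1\cong k_2$, because a totally positive element of~$F$ that is a square in~$E$ is a square in~$F$. Call this common field~$k$.

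\subsection{The case $k=F$}

The \emph{density} of a set $S$ of primes of~$K$ will mean
\[
\delta(S):=\liminf_{n\to\infty}\frac1{[K:\Q]\log n}\sum_{\p\in S,\ p\le n}\frac{\log N\p}{p}.
\]
Primes of every degree contribute to it. By Chebotarev's theorem, those with any prescribed~$\rho$ have density $1/[K:\Q]$.

\begin{lemma}
\label{lem:ordinary}
Let $k=F$. The rational primes lying under a prime~$\p$ for which $\beta_1(\p)$ is an algebraic integer have natural density zero.
\end{lemma}

\begin{proof}
Such values of $\beta_1(\p)$ lie in a finite set. By Faltings's theorem, the projective $\lambda$-adic representation~$r$ of $\Gal(\Qb/K)$ has Zariski dense image in~$PGL_2$. Induce its adjoint representation to $\Gal(\Qb/\Q)$. Let $\mathcal G\subset\mathcal G^+$ be the Zariski closures of the two Galois groups, over an algebraic closure of~$E_\lambda$. By Goursat's lemma $\mathcal G$ is a product of copies of $PGL_2$, and $r$ is the projection onto one of them, say~$\mathcal P$.

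Let $\phi\in\mathcal G^+$ lie over an element $\rho$ of order~$f$. Let $e$ be the least positive integer such that $\phi^e$ normalizes~$\mathcal P$. Then $e\mid f$, and $\phi^e$ acts on~$\mathcal P$ as conjugation by some $h_0\in\mathcal P$. For $h\in\mathcal P$ it follows that $r((\phi h)^f)=(h_0h)^{f/e}$. So the function $\psi\mapsto(\tr^2/\det)(r(\psi^f))$ is nonconstant on the irreducible variety~$\phi\mathcal G$. Its value at a Frobenius element over~$p$ is $\beta_1(\p)$. Its level sets meet the image of the Galois group in closed sets of Haar measure zero, and the lemma follows from Chebotarev's theorem for compact analytic groups~\cite{Serre}.
\end{proof}

\begin{proposition}
\label{prop:nonCM}
If $k=F$, then $y$ is modular.
\end{proposition}

\begin{proof}
The isogeny gives an $E$-linear isomorphism of Hodge structures $W_1\to W_2$. Since the only $E$-linear endomorphisms are scalars, it preserves the polarizations up to a factor in~$F$. By (\ref{eq:adjoint}), $B_i$ is the subset of $\End_EW_i$ on which the adjoint equals the adjugate. So the isomorphism carries $B_1$ to~$B_2$, and defines a modular transformation taking $P_1$ to~$P_2$. Composing with its inverse preserves (\ref{eq:hyp}). We may therefore assume that the two curves, points, abelian schemes and bases coincide. If $g$ is then scalar, $y$ is the identity map. Suppose that it is not.

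Write $\HH_s$ for the fibre at the given point, and $A$ for the abelian variety. Call $\p$ \emph{ordinary} if $\rho\in\Gal(K/F)$ and $\beta_1(\p)$ is not an algebraic integer. There are infinitely many such primes, by Lemma~\ref{lem:ordinary}. At each of them, the image of~$\Phi$ in~$\HH_\sigma$ modulo~$\p$ is a line other than $\Fil_\sigma$, and is fixed by~$g$ (Lemmas \ref{lem:Psi} and~\ref{lem:beta}). So $g$ has a second eigenline $N_\sigma$, defined over~$K$, whose reduction is this image. The same argument with $\bar\sigma$ in place of~$\sigma$ gives a line $N_{\bar\sigma}\subset\HH_{\bar\sigma}$.

The universal vector extension of the dual of~$A$ has Lie algebra $\bigoplus\HH_s$ and vector part $\bigoplus\Fil_s$~\cite{MM}. Modulo~$\p$, the $p$th power operation on this Lie algebra is~$\Phi$ (see \cite{Bost,Tang}). Let $\mathbf G$ be its quotient by the $\Fil_s$ with $s$ nonsplit. This is an extension of an abelian variety by~$\mathbb G_a^2$. Put $\mathfrak h=N_\sigma\oplus N_{\bar\sigma}\subset\Lie\mathbf G$.

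The smallest algebraic subgroup whose Lie algebra contains~$\mathfrak h$ is stable under an order of~$E$. Its image in the abelian variety is nonzero, and hence is everything, as $k=F$. The quotient of~$\mathbf G$ by this subgroup is then a vector group. A universal extension has no nonzero homomorphism to~$\mathbb G_a$, so the subgroup is~$\mathbf G$.

Let $\partial$ span $N_s$, where $s=\sigma$ or~$\bar\sigma$. If $\p$ is ordinary, then $\partial^p\in N_{\rho s}\subset\mathfrak h$ modulo~$\p$. If $\Fil_{\rho s}$ has rank~$2$, then $\partial^p=0$ in $\Lie\mathbf G$. With $n=[F:\Q]$, these two disjoint sets of primes have densities $1/n$ (by Lemma~\ref{lem:ordinary}) and $(n-1)/2n$. Their sum exceeds~$\frac12$, which contradicts Proposition~\ref{prop:app} of the appendix.
\end{proof}

\subsection{The case $k\ne F$}

Here the isogeny does not by itself identify $B_1$ with~$B_2$. The primes that are inert in~$k$ supply the missing norm equation.

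\begin{proposition}
\label{prop:CM}
If $k\neq F$, then $y$ is modular.
\end{proposition}

\begin{proof}
Choose the abelian schemes anew with $E=k$, regarded as a subfield of~$\mathbb C$ through~$\sigma$. Identify $k$ with $k_i\subset B_i$ so that left multiplication acts through~$\sigma$ on the two Hodge lines. Write $W_i=B_i=k\oplus j_ik$, with $zj_i=j_i\bar z$ and $j_i^2=\nu_i\in F$. At~$P_i$, both summands are Hodge substructures. The line $\Fil_\sigma$ is spanned by the $\sigma$-component of~$1$, and $\Fil_{\bar\sigma}$ by the $\bar\sigma$-component of~$j_i$. Hence the $k$-linear map $1\mapsto1$, $j_1\mapsto j_2$ comes from an isogeny. Choose the bases $e_1,e_2$ so that at~$P_i$ they lie along the summands and correspond under this isogeny.

Near $P_i$, the line $\Fil_\sigma$ is spanned by the $\sigma$-component of $1+w_ij_i$, for a local coordinate $w_i=w_i(x)$. Right multiplication by~$j_i$ preserves the Hodge structure at the split place, and exchanges $\sigma$ and~$\bar\sigma$. So $\Fil_{\bar\sigma}$ is spanned by the $\bar\sigma$-component of $j_i+\nu_iw_i$. Thus $\tau_{i,\sigma}$ and $\tau_{i,\bar\sigma}$ are multiples of $w_i$ and~$\nu_iw_i$, by constants independent of~$i$. Consequently
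\[
\alpha:=\frac{\kappa_{2,\sigma}}{\kappa_{1,\sigma}}=\frac{g_{22}}{g_{11}}
\qquad\text{satisfies}\qquad
\frac{\kappa_{2,\bar\sigma}}{\kappa_{1,\bar\sigma}}=\frac{\nu_2}{\nu_1}\,\alpha .
\]

The matrix $U(0)$ is the same for both curves, and respects the summands. If $\rho$ fixes~$k$, it is diagonal, and Lemma~\ref{lem:Psi} and (\ref{eq:Psi}) give $g\,\mathsf e_{21}g^{-1}\equiv\alpha^p\,\mathsf e_{21}$. So $g$ is diagonal, and $\rho(\alpha)=\alpha$ for every such~$\rho$. That is, $\alpha\in k$. If $\rho$ acts on~$k$ as complex conjugation, then $U(0)$ is antidiagonal, and $g\,\mathsf e_{12}g^{-1}\equiv(\nu_2\alpha/\nu_1)^p\,\mathsf e_{12}$. So $\alpha^{-1}=\nu_2\bar\alpha/\nu_1$, or
\[
(j_2\alpha)^2=\nu_2\,\alpha\bar\alpha=\nu_1 .
\]
Therefore $j_1\mapsto j_2\alpha$ extends the identity of~$k$ to an isomorphism of algebras $B_1\to B_2$. The modular transformation that it defines is $w_2=\alpha w_1$. Since $g$ is diagonal, (\ref{eq:g}) says that this transformation is~$y$.
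\end{proof}

\section{Key Results}
\label{sec:key}

The first theorem makes no assumption on the lifted equation, other than that its coefficient be algebraic.

\begin{theorem}
\label{thm:A}
Let $R$ be admissible and not arithmetic. If $y$ is an almost integral substitution and $y^*R$ is algebraic, then $y$ is algebraic.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:nonnil}, we may assume that $R$ is geometric. Suppose that $y$ is transcendental, and let $s$ be split. By Proposition~\ref{prop:geometric},
\[
(R-R_s)(y)\,y'^2=y^*R-y^*R_s
\]
is algebraic, so Lemma~\ref{lem:two} forces $R=R_s$. The projective monodromy of $\HH_s$ is then conjugate to that of~$\HH_\sigma$. So $s$ fixes every $(\tr\gamma)^2$, and is the identity on~$F$. It follows that $B$ splits at exactly one real place, and that $\Gamma$ lies in an arithmetic Fuchsian group~$\Lambda$. After passing to a finite cover, $\Lambda$ is torsion-free.

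The period map gives a nonconstant holomorphic map $X^\circ\to\Lambda\backslash\mathfrak H$. The target is a hyperbolic curve over~$\Qb$. So the map is algebraic by Picard's theorem, and is defined over~$\Qb$ by that of de Franchis. Since $R=R_s$, this exhibits $R$ as arithmetic, contrary to hypothesis.
\end{proof}

\begin{theorem}
\label{thm:B}
Let $R_1,R_2$ be arithmetic power series, and let $y=\sum_{n\ge1}y_nx^n$, with $y_1\neq0$ and $y_2$ algebraic, satisfy $y^*R_2=R_1$. The following are equivalent.
\begin{enumerate}
\item $y$ is modular.
\item $y$ is algebraic.
\item For almost all~$\p$, the coefficients $y_p,y_{p+1},y_{p+2}$ are $\p$-integral.
\end{enumerate}
\end{theorem}

\begin{remark}
The two groups are not assumed commensurable; this is part of the conclusion. By Proposition~\ref{prop:example}, the coefficient $y_{p+2}$ cannot be omitted.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
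Since $R_i$ is a power series, $x$ is a local parameter at a non-cusp point of the curve~$X_i$ of Section~\ref{sec:shimura}. Clearly (1) implies~(2), and (2) implies~(3) by Eisenstein's theorem. Repeated differentiation of (\ref{eq:Kummer}) shows that for almost all~$\p$, every $n!\,y_n$ is $\p$-integral. So (3) implies (\ref{eq:hyp}), and (1) follows from Propositions \ref{prop:nonCM} and~\ref{prop:CM}.
\end{proof}

To state the general result, let $J(q)=1/j=q-744q^2+\cdots$, let $q(x)\in\mathbb Z[[x]]$ be the inverse series, and put $R_J=\{\log q(x),x\}$. For $c\in\Qb^\times$ and positive $r\in\Q$, the substitution
\[
y_{c,r}(x):=J\bigl(c\,q(x)^r\bigr)
\]
lifts $R_J$ to itself, and has only finitely many primes in its denominators. It is algebraic exactly when $c$ is a root of unity. Indeed, $j(\tau)$ and $j(r\tau+b)$ are algebraically dependent exactly when $\tau\mapsto r\tau+b$ commensurates the modular group, i.e., when $b\in\Q$.

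\begin{theorem}
\label{thm:main}
Let $R_1,R_2$ be admissible, and let $y$ be a substitution satisfying Kummer's equation $y^*R_2=R_1$. Then $y$ is almost integral if and only if
\begin{enumerate}
\item $y$ is algebraic, or
\item there are algebraic substitutions $\phi_1,\phi_2$ such that $R_i=\phi_i^*R_J$ and $\phi_2\circ y=y_{c,r}\circ\phi_1$, for some $c,r$.
\end{enumerate}
\end{theorem}

\begin{remark}
In either case only finitely many primes occur in the denominators of~$y$. The second case requires both equations to have logarithmic solutions at $x=0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency is clear. Let $y$ be almost integral and transcendental. By Theorem~\ref{thm:A}, applied to~$y$ and to its inverse, both $R_i$ are arithmetic. After algebraic changes of variable, they are the uniformizing equations of torsion-free arithmetic groups, at points or cusps~$P_i$. A ratio of solutions of $\EE(R_i)$ involves $\log x$ exactly when $P_i$ is a cusp, so both are cusps or neither is.

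Suppose that neither is, and choose ratios $\tau_i$ with simple zeros. Then $\tau_2(y)$ is a M\"obius transform of~$\tau_1$, so $y$ is an invertible power series. By Theorem~\ref{thm:B} it is algebraic, a contradiction.

So both are cusps, and $B_i=M_2(\Q)$. Move each cusp to ${\rm i}\infty$. Then $j(\tau)$ is algebraic in the local parameter, and we may assume $R_1=R_2=R_J$. Now $\log q(y)$ is a M\"obius transform of $\log q(x)$. It has the form $r\log x$ plus a Puiseux series, where $r$ is the order of~$y$. As $\log x$ is transcendental over the Puiseux series, the M\"obius map is affine with slope~$r$. That is, $q(y)=c\,q(x)^r$, where $c$ is the leading coefficient of~$y$.
\end{proof}

\section{The Hypergeometric Cases}
\label{sec:hyper}

By a theorem of Katz~\cite{Katz70}, a nilpotent equation has regular singularities and rational exponents. So every non-Liouvillian equation with an irregular singular point, or with an irrational exponent difference, is admissible. This covers the confluent equations, and Heun's equation with an irrational exponent difference and any algebraic accessory parameter. For the Gauss equation no restriction remains.

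\begin{corollary}
\label{cor:Gauss}
Every non-Liouvillian Gauss equation with algebraic parameters is admissible. For any two of them, a solution of\/ {\rm(\ref{eq:Kummer})} with nonsingular algebraic initial conditions is algebraic if and only if it is almost integral. Thus the Lam--Litt conjecture holds for\/ {\rm(\ref{eq:Kummer})}.
\end{corollary}

\begin{proof}
If the equation is nilpotent, its parameters are rational. Being irreducible, it is then geometric by Euler's integral. At nonsingular initial conditions there are no logarithms, so the second case of Theorem~\ref{thm:main} does not arise.
\end{proof}

\begin{corollary}
Let $L_1,L_2$ be the operators of two functions ${}_nF_{n-1}$, $n\ge3$, with algebraic parameters, expanded at algebraic points. Suppose that neither has only Liouvillian solutions. If an almost integral substitution~$y$ carries the solutions of~$L_2$ to those of~$L_1$, up to a common multiplier, then $y$ is of one of the two kinds in Theorem~\ref{thm:main}.
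\end{corollary}

\begin{proof}
Up to multipliers, an operator of order~$n$ is determined by a second-order equation $\EE(R)$ and by the Laguerre--Forsyth invariants $\theta_3,\dots,\theta_n$~\cite{Wilczynski}. Under a substitution these become $y^*R$ and $\theta_j(y)y'^j$.

Suppose that some $\theta_k$ of~$L_2$ is nonzero, and put $Q=\theta_k^{2/k}$. The function~$I$ of Lemma~\ref{lem:two}, and the functions $\theta_j/Q^{j/2}$, remain algebraic after composition with~$y$. They are not all constant, since otherwise $L_2$ would have constant coefficients in the variable $\int\!\sqrt Q\,dx$, up to a multiplier. So $y$ is algebraic.

If all $\theta_k$ vanish, each $L_i$ is a symmetric power of a non-Liouvillian $\EE(R_i)$, up to a multiplier. If $R_i$ is nilpotent, the parameters of~$L_i$ are rational, so $L_i$ comes from geometry by Euler's integral. The symmetric square of $\EE(R_i)$ is a summand of $L_i\otimes L_i^\vee$. So $R_i$ is admissible, and Theorem~\ref{thm:main} applies.
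\end{proof}

\section{Possible Extensions}
\label{sec:extensions}

A form of the Bombieri--Dwork conjecture predicts that every non-Liouvillian equation is admissible. We have not removed this hypothesis, and to remove it from Theorem~\ref{thm:A} would settle Grothendieck's conjecture for non-Liouvillian equations of order two. For if almost all $p$-curvatures vanish, the inverse of a ratio of solutions is almost integral and lifts $R$ to~$0$.

The arithmetic case of Theorem~\ref{thm:A} is also open. If $R$ is arithmetic, $y$ is almost integral, and $y^*R$ is algebraic and not Liouvillian, must $y^*R$ be arithmetic? For $R=R_J$ this asks whether every such equation with an integral mirror map is of modular origin. Theorem~\ref{thm:main} gives an affirmative answer only for admissible equations.

Finally, the functions of Appell and Lauricella have transformations in several variables, some of which come from ball quotients. The bounded-trace argument of Lemma~\ref{lem:isogeny} does not seem special to curves, so an analogue of Theorem~\ref{thm:B} may hold for them.

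\appendix
\section*{Appendix. A Density Bound}
\renewcommand\thesection{A}
\setcounter{theorem}{0}
\setcounter{equation}{0}

The following proposition is a variant of Bost's algebraicity theorem for Lie subalgebras~\cite{Bost}. Versions for sets of primes of large density are discussed by Tang~\cite{Tang}. We need the threshold~$\frac12$, and a separate set of primes for each direction, so a proof is given.

\begin{proposition}
\label{prop:app}
Let $\mathbf G$ be a commutative extension of a nonzero abelian variety~$A$ by~$\mathbb G_a^2$, over~$K$. Let $\partial_1,\partial_2$ span a plane $\mathfrak h\subset\Lie\mathbf G$ that lies in the Lie algebra of no proper algebraic subgroup. Let $S_i$ be the set of~$\p$ for which $\partial_i^p\in\mathfrak h$ modulo~$\p$. Then $\min_i\delta(S_i)\le\frac12$.
\end{proposition}

\begin{proof}
Fix $0<\epsilon<\frac14$. Choose an effective ample divisor~$\Theta$ on~$A$, missing the origin, such that $L(\Theta)$ has a basis $f_1,\dots,f_h$ with $h\ge2\epsilon^{-3}$. Implied constants may depend on these choices.

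\emph{A space of functions.} Let $\phi_\iota$ be local equations of~$\Theta$. The map sending an invariant vector field~$v$ to the cocycle $v(\log\phi_\iota/\phi_{\iota'})$ is an isomorphism $\Lie A\to H^1(A,\mathcal O)$. Hence there are $v_1,v_2\in\Lie\mathbf G$ and $w_1,w_2\in K(\mathbf G)$ such that $\mathbb G_a^2$ acts on $(w_1,w_2)$ by translation, and $w_j-v_j(\log\phi_\iota)$ is regular above the domain of~$\phi_\iota$. Put
\[
f_{kab}=(v_1+w_1)^a(v_2+w_2)^bf_k,\qquad 1\le k\le h,\quad 0\le a,b<L .
\]
These are polynomials in $w_1,w_2$ over $K(A)$ with leading terms $w_1^aw_2^bf_k$, so they are linearly independent. For some integer~$N$, they all lie in a finitely generated $\mathcal O_K[1/N]$-algebra~$\mathcal R$, independent of~$L$, of functions whose values at the origin lie in $\mathcal O_K[1/N]$. We take $\mathcal R$ to be the coordinate ring of an open subset of a smooth model of~$\mathbf G$, stable under the $v_j$ and~$\partial_i$.

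Fix an embedding of $K$ in~$\mathbb C$, and pull everything back to $\Lie\mathbf G_{\mathbb C}$. Let $\theta$ be a theta function with divisor~$\Theta$. The function $l_j=w_j-v_j(\log\theta)$ is entire. Its differential is invariant under the periods and the vector part, so is constant. Now
\[
\theta f_{kab}=(v_1+l_1)^a(v_2+l_2)^b(\theta f_k),
\]
and $\theta f_k$ is entire, of size $\exp O(1+|z|^2)$. Cauchy's inequality, applied at most $2L$ times with steps $1/2L$, gives
\begin{equation}
\label{eq:growth}
\log|\theta f_{kab}(z)|\le2L\log(L+|z|)+O(L+|z|^2).
\end{equation}

\emph{The auxiliary function.} Let $T$ be large and $L=\lceil\epsilon T\rceil$. We seek a nonzero $\mathcal O_K$-linear combination~$f$ of the $f_{kab}$ with $\partial_1^{n_1}\partial_2^{n_2}f(0)=0$ whenever $n_1+n_2<T$. These are at most $T^2$ equations, in at least $2T^2/\epsilon$ unknowns. Their coefficients have a common denominator $N^{O(T)}$. By (\ref{eq:growth}), their conjugates are at most $\exp(2T\log T+O(T))$. Siegel's lemma gives a solution whose conjugates are at most $\exp(2\epsilon T\log T+O(T))$.

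Since $\exp\mathfrak h$ is Zariski dense, $f$ does not vanish identically on it. Choose
\[
\xi=\partial_1^{n_1}\partial_2^{n_2}f(0)\neq0
\]
with $n=n_1+n_2$ minimal, so that $n\ge T$. Then $\theta(0)\xi$ is the same derivative of the entire function~$\theta f$. Cauchy's inequality on a polydisc of radius~$\sqrt n$ in~$\mathfrak h$ gives, in every embedding,
\begin{equation}
\label{eq:upper}
\log|\xi|\le(\tfrac12+4\epsilon)\,n\log n+O(n).
\end{equation}

\emph{Divisibility.} For almost all $\p\in S_i$ there is a $\p$-integral $\partial_i'\in\mathfrak h$ such that $\partial_i^p-\partial_i'$ is divisible by~$\p$ on $\mathcal R\otimes\Op$. In the expression for~$\xi$, replace each of the $\lfloor n_i/p\rfloor$ factors $\partial_i^p$ by $\partial_i^p-\partial_i'$. This does not change~$\xi$, because all derivatives of~$f$ along~$\mathfrak h$ of order less than~$n$ vanish at the origin. So the valuation of~$\xi$ at~$\p$ is at least the sum of $\lfloor n_i/p\rfloor$ over those $i$ with $\p\in S_i$. Also $N^{O(n)}\xi$ is an algebraic integer. Since $\sum_{p\le n}\log p=O(n)$, it follows that
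\[
\frac{\log|N_{K/\Q}\,\xi|}{[K:\Q]}\ge\bigl(n_1\delta(S_1)+n_2\delta(S_2)\bigr)\log n-o(n\log n).
\]
Compare this with (\ref{eq:upper}). Letting $T\to\infty$ and then $\epsilon\to0$ proves the proposition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} Y. Abdelaziz and J.-M. Maillard, \emph{Modular forms, Schwarzian conditions, and symmetries of differential equations in physics}, arXiv:1611.08493.

\bibitem{BBM} P. Berthelot, L. Breen, and W. Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math., vol. 930, Springer, 1982.

\bibitem{Bost} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES \textbf{93} (2001), 161--221.

\bibitem{CFN} G. Casale, J. Freitag, and J. Nagloo, \emph{Ax--Lindemann--Weierstrass with derivatives and the genus $0$ Fuchsian groups}, Ann. of Math. \textbf{192} (2020), 721--765.

\bibitem{CC} D. V. Chudnovsky and G. V. Chudnovsky, \emph{Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations}, Lecture Notes in Math., vol. 1135, Springer, 1985, 52--100.

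\bibitem{CS} K. Corlette and C. Simpson, \emph{On the classification of rank-two representations of quasiprojective fundamental groups}, Compos. Math. \textbf{144} (2008), 1271--1331.

\bibitem{Deligne} P. Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, Discrete Groups in Geometry and Analysis, Birkh\"auser, 1987, 1--19.

\bibitem{Faltings} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{Katz70} N. M. Katz, \emph{Nilpotent connections and the monodromy theorem}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem{Katz72} N. M. Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. \textbf{18} (1972), 1--118.

\bibitem{Kummer} E. E. Kummer, \emph{\"Uber die hypergeometrische Reihe}, J. Reine Angew. Math. \textbf{15} (1836), 39--83, 127--172.

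\bibitem{LL} Y. H. J. Lam and D. Litt, \emph{Algebraicity and integrality of solutions to differential equations}, arXiv:2501.13175.

\bibitem{Maier} R. S. Maier, \emph{Algebraic hypergeometric transformations of modular origin}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3859--3885.

\bibitem{Maillard} J.-M. Maillard, \emph{Modular correspondences and replicable functions}, arXiv:2505.16873.

\bibitem{MM} B. Mazur and W. Messing, \emph{Universal Extensions and One Dimensional Crystalline Cohomology}, Lecture Notes in Math., vol. 370, Springer, 1974.

\bibitem{MS} H. Movasati and K. M. Shokri, \emph{Automorphic forms for triangle groups: integrality properties}, J. Number Theory \textbf{145} (2014), 67--78.

\bibitem{Ogus} A. Ogus, \emph{Hodge cycles and crystalline cohomology}, Lecture Notes in Math., vol. 900, Springer, 1982, 357--414.

\bibitem{Roques} J. Roques, \emph{Arithmetic properties of mirror maps associated with Gauss hypergeometric equations}, Monatsh. Math. \textbf{171} (2013), 241--253.

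\bibitem{Serre} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 123--201.

\bibitem{Tang} Y. Tang, \emph{Cycles in the de Rham cohomology of abelian varieties over number fields}, Compos. Math. \textbf{154} (2018), 850--882.

\bibitem{Wilczynski} E. J. Wilczynski, \emph{Projective Differential Geometry of Curves and Ruled Surfaces}, Teubner, Leipzig, 1906.

\end{thebibliography}

\end{document}
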